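\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dfn}{\triangleq}

\begin{document}
\title{A General Lov\'asz-Type Bound on the $\rho$-Capacity,\\ and the Pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Shayevitz introduced the $\rho$-capacity of a graph to study zero-error broadcasting, and gave a Lov\'asz-type upper bound for regular graphs on an interval of rates. We prove such a bound for all graphs and all rates. It is strictly smaller than theirs on their whole interval, except for disjoint unions of cliques. We use it to determine the $\rho$-capacity of the pentagon exactly for $\rho\ge0.565$, and to within $0.022$ bits for smaller $\rho$. A second bound determines the whole curve for all weakly chordal graphs and all cocomparability graphs, and hence for every other graph on at most five vertices. Finally, we settle their four questions on recovering a graph from its $\rho$-capacity.
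\end{abstract}

\section{Introduction}
Shannon~\cite{Sh} showed that the largest rate of error-free communication over a noisy channel depends only on the confusion graph $G$ of the channel. This rate $C(G)$ is the growth exponent of the independence number of the strong powers $G^n$. He computed it for all graphs on at most five vertices except the pentagon $C_5$. Lov\'asz~\cite{Lo} settled the pentagon by proving the general bound $C(G)\le\log\vartheta(G)$.

Suppose that a second receiver sees the channel input without noise and must be sent its own message at rate $\rho$. The largest rate that remains for the noisy receiver is the \emph{$\rho$-capacity} $C_\rho(G)$ of Hu and Shayevitz~\cite{HS}, whose work follows that of Weinstein~\cite{We}. It is the growth exponent of the number of pairwise non-adjacent sets of size $2^{\rho n}$ in $G^n$. To our knowledge, the following results have not been improved.
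\begin{itemize}
\item The $\rho$-capacity is known for disjoint unions of cliques and for a clique minus a clique, and its behavior under a few graph operations is known~\cite{We,HS}. Four graphs on four vertices, and the pentagon, were left open~\cite[Problem 1]{HS}.
\item Upper bounds follow from the vanishing-error capacity region and from clique covers~\cite[Theorems 1 and 2]{HS}.
\item A Lov\'asz-type upper bound holds for regular graphs, on an interval of rates that stays away from zero~\cite[Theorem 4]{HS}.
\end{itemize}

In this paper we define a one-parameter extension $\vartheta_\beta$ of Lov\'asz's function, with $\vartheta_0=\vartheta$, and prove that
$$C_\rho(G)\le\log\vartheta_\beta(G)-\beta\rho\qquad(0\le\beta\le1)$$
for every graph and every rate. Optimized over $\beta$, this is at least as strong as each of the three upper bounds above. For regular graphs, a simple special case already removes the factor $\frac12$ in front of the divergence in~\cite[Theorem 4]{HS} and extends the range down to $\rho=0$. For the pentagon we obtain the exact value on $[0.565,\log5]$. We do not obtain the whole curve of the pentagon: below $0.565$ our upper and lower bounds differ, by less than $0.022$ bits.

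The proof combines Lov\'asz's orthogonality argument with an induction on coordinates like the one used to tensorize hypercontractive inequalities~\cite{Bo,Be}. Representations by subspaces and positive operators are familiar from the classical-quantum view of $\vartheta$~\cite{Da,DW}. The recent variants of $\vartheta$ in~\cite{MD,Li} use them as well, but those bound the entanglement-assisted Shannon capacity and do not involve a second rate. Our second bound extends Shannon's fractional packing bound~\cite{Sh} from cliques to brambles~\cite{ST}. Its tightness rests on a closure property due to Cameron and Hell~\cite{CH}.

Section~\ref{sec:pre} puts the $\rho$-capacity in a conjugate form. In Section~\ref{sec:bound}, we prove the general bound and compare it with the earlier ones. In Section~\ref{sec:exact}, we treat weakly chordal graphs, cocomparability graphs and the pentagon. Section~\ref{sec:struct} concerns what the $\rho$-capacity reveals about a graph, and Section~\ref{sec:open} lists what remains open.

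\section{Preliminaries}\label{sec:pre}
\subsection{Notations and Background}
Logarithms are to base $2$. We write $h$ for the binary entropy function and $D$ for the relative entropy; for numbers $p,q$, $D(p\|q)$ is the binary relative entropy. For $\beta\in[0,1]$ we use the $\ell_{1/\beta}$ norm $\|\cdot\|_{1/\beta}$, which is the maximum norm when $\beta=0$. We set $0^0=0$, so that for a disjoint union $S=\bigcup_xS_x$ of finite sets
\begin{equation}\label{eq:sections}
|S|^\beta=\big\|(|S_x|^\beta)_x\big\|_{1/\beta}.
\end{equation}
The all-ones matrix is $J$, and $A\preceq B$ means that $B-A$ is positive semidefinite.

Let $G$ be a graph with vertex set $V$ and $m=|V|$. Two vertex sets \emph{touch} if they intersect or are joined by an edge. In the strong product $G\boxtimes H$, two vertices are equal or adjacent exactly when they are equal or adjacent in both coordinates. An \emph{independent family} is a family of nonempty vertex sets, no two of which touch. Let $\alpha_k(G)$ be the largest number of members of an independent family whose members all have size at least $k$, and let $\alpha(G)=\alpha_1(G)$. For $0\le\rho\le\log m$,
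$$C_\rho(G)\dfn\lim_{n\to\infty}\frac1n\log\alpha_{2^{\rho n}}(G^n).$$
By~\cite[Section II]{HS}, this limit is also the supremum over $n$, and $f(\rho)=C_\rho(G)$ has the following property:
\begin{equation}\label{eq:shape}
f\text{ is concave and non-increasing on }[0,\log m],\qquad 0\le f(\rho)\le\log m-\rho.
\end{equation}
The \emph{free-lunch point} $\rho^*(G)$ is the largest $\rho$ with $C_\rho(G)=C_0(G)$.

\subsection{A Conjugate Form}
For $\beta\in[0,1]$ define
$$a_\beta(G)\dfn\max_{\cF}\sum_{S\in\cF}|S|^\beta,\qquad\Theta_\beta(G)\dfn\lim_{n\to\infty}a_\beta(G^n)^{1/n},$$
where $\cF$ ranges over the independent families of $G$. Products of independent families are independent, so $a_\beta$ is supermultiplicative. Hence the limit exists and equals the supremum. Splitting a member of $\cF$ into its connected components does not decrease the sum, so the maximum is attained by a family of connected sets.

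The next lemma identifies $-\log\Theta_\beta(G)$ with the concave conjugate $C_\star(G,-\beta)$ of~\cite{HS}.

\begin{lemma}\label{lem:conj}
For every graph $G$,
$$\log\Theta_\beta(G)=\max_{0\le\rho\le\log m}\big(C_\rho(G)+\beta\rho\big),\qquad C_\rho(G)=\min_{0\le\beta\le1}\big(\log\Theta_\beta(G)-\beta\rho\big).$$
\end{lemma}
\begin{proof}
Let $f$ satisfy~\eqref{eq:shape}. The concave function $f(\rho)+\rho$ is largest at the right endpoint, so it is non-decreasing. Thus $f$ is continuous and has at every point a supporting line with slope in $[-1,0]$. In other words,
\begin{equation}\label{eq:support}
f(\rho)=\min_{0\le\beta\le1}\Big(\max_{\rho'}\big(f(\rho')+\beta\rho'\big)-\beta\rho\Big).
\end{equation}
It therefore suffices to prove the first identity. One direction follows from $a_\beta(G^n)\ge2^{\beta\rho n}\alpha_{2^{\rho n}}(G^n)$. For the other, group the members $S$ of an independent family of $G^n$ by $j=\lfloor\log|S|\rfloor$. There are at most $1+n\log m$ groups. Group $j$ has at most $2^{nC_{j/n}(G)}$ members, so it contributes at most $2\cdot2^{n(C_{j/n}(G)+\beta j/n)}$ to the sum.
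\end{proof}

\section{A Lov\'asz-Type Upper Bound}\label{sec:bound}
\subsection{Arbitrary Graphs}
A \emph{subspace representation} of $G$ consists of a Euclidean space $\cH$, a vector $c\in\cH$ called the \emph{handle}, and subspaces $L_x\subseteq\cH$ for $x\in V$, such that $L_x\perp L_y$ whenever $x$ and $y$ are distinct and non-adjacent. A \emph{measurement} is a family $(Y_x)_{x\in V}$ of positive semidefinite operators such that the range of $Y_x$ lies in $L_x$ and $\sum_xY_x\preceq I$. For $t\in\RR_{\ge0}^V$ put
$$\Psi(t)\dfn\max\Big\{\sum_{x\in V}t_x\langle c,Y_xc\rangle:\ (Y_x)\text{ is a measurement}\Big\}.$$

\begin{definition}
A subspace representation is \emph{$\beta$-admissible} if $\Psi(t)\ge\|t\|_{1/\beta}$ for all $t\in\RR_{\ge0}^V$. We let $\vartheta_\beta(G)$ be the infimum of $\|c\|^2$ over all $\beta$-admissible representations of $G$.
\end{definition}

A representation is $0$-admissible exactly when the projection of $c$ onto each $L_x$ has length at least $1$. These projections, normalized, form an orthonormal representation in the sense of~\cite{Lo}. Conversely, the lines spanned by an orthonormal representation form a subspace representation. Hence $\vartheta_0(G)=\vartheta(G)$.

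For $S\subseteq V^n$, let $L_S$ be the sum of the spaces $L_{x_1}\otimes\cdots\otimes L_{x_n}$ over $(x_1,\dots,x_n)\in S$, and let $\Pi_S$ be the orthogonal projection onto $L_S$. The point of the definition is that a condition on one coordinate controls every subset of every power.

\begin{lemma}\label{lem:proj}
In a $\beta$-admissible representation, $\|\Pi_Sc^{\otimes n}\|^2\ge|S|^\beta$ for all $n$ and all $S\subseteq V^n$.
\end{lemma}
\begin{proof}
We construct, by induction on $n$, an operator $0\preceq E_S\preceq I$ with range in $L_S$ and $\langle c^{\otimes n},E_Sc^{\otimes n}\rangle\ge|S|^\beta$. This suffices, since such an operator satisfies $E_S\preceq\Pi_S$. For $n=0$ take the scalar $E_S=|S|\in\{0,1\}$.

For $n\ge1$, let $S_x=\{v\in V^{n-1}:(x,v)\in S\}$ and $t_x=|S_x|^\beta$. Choose a measurement $(Y_x)$ that attains $\Psi(t)$, and set
$$E_S=\sum_{x\in V}Y_x\otimes E_{S_x}.$$
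Its range lies in $\sum_xL_x\otimes L_{S_x}=L_S$, and $0\preceq E_S\preceq\sum_xY_x\otimes I\preceq I$. By the induction hypothesis, admissibility and~\eqref{eq:sections},
$$\langle c^{\otimes n},E_Sc^{\otimes n}\rangle\ge\sum_x\langle c,Y_xc\rangle\,t_x=\Psi(t)\ge\|t\|_{1/\beta}=|S|^\beta.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:main}
For every graph $G$ and every $\beta\in[0,1]$ we have $\Theta_\beta(G)\le\vartheta_\beta(G)$. Consequently, for $0\le\rho\le\log m$,
\begin{equation}\label{eq:main}
C_\rho(G)\le\inf_{0\le\beta\le1}\big(\log\vartheta_\beta(G)-\beta\rho\big).
\end{equation}
\end{theorem}
\begin{proof}
Fix a $\beta$-admissible representation and an independent family $\cF$ of $G^n$. Two words in different members of $\cF$ are distinct and non-adjacent in some coordinate. Hence the spaces $L_S$, $S\in\cF$, are mutually orthogonal. By Lemma~\ref{lem:proj},
$$\sum_{S\in\cF}|S|^\beta\le\sum_{S\in\cF}\|\Pi_Sc^{\otimes n}\|^2\le\|c\|^{2n}.$$
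This proves the first claim, and Lemma~\ref{lem:conj} gives the second.
\end{proof}

We will use three constructions. Call $(A,\lambda)$ a \emph{Lov\'asz pair} for $G$ if $\lambda>0$ and $A$ is a symmetric matrix with unit diagonal, $A_{xy}=0$ for distinct non-adjacent $x,y$, and $A\succeq J/\lambda$. The least possible $\lambda$ is $\vartheta(G)$, by~\cite[Theorem 3]{Lo}.

\begin{lemma}\label{lem:reps}
\begin{enumerate}
\item A Lov\'asz pair $(A,\lambda)$ gives unit vectors $u_x$ with Gram matrix $A$, and a representation with $\|c\|^2=\lambda$ such that $\Psi(t)\ge\sum_xw_xt_x$ whenever $w\ge0$ and $\sum_xw_xu_xu_x^T\preceq I$.
\item Nonempty cliques $Z_j$ with weights $\nu_j\ge0$ give a representation with $\|c\|^2=\sum_j\nu_j$ and $\Psi(t)\ge\sum_j\nu_j\max_{x\in Z_j}t_x$.
\item Two representations, with handles $c_1,c_2$ and functions $\Psi_1,\Psi_2$, and numbers $\sigma_1,\sigma_2\ge0$, give a representation with $\|c\|^2=\sigma_1\|c_1\|^2+\sigma_2\|c_2\|^2$ and $\Psi\ge\sigma_1\Psi_1+\sigma_2\Psi_2$.
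\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $A-J/\lambda$ be the Gram matrix of vectors $v_x$. Put $u_x=(\lambda^{-1/2},v_x)$, $L_x=\RR u_x$ and $c=(\lambda^{1/2},0)$. Then $\langle c,u_x\rangle=1$, and we take $Y_x=w_xu_xu_x^T$.

2) Let $(e_j)$ be an orthonormal basis, $L_x=\operatorname{span}\{e_j:x\in Z_j\}$ and $c=\sum_j\sqrt{\nu_j}\,e_j$. Assign each $j$ to a vertex of $Z_j$ at which $t$ is largest, and let $Y_x$ be the sum of $e_je_j^T$ over the $j$ assigned to $x$.

3) Take direct sums of the subspaces and of the measurements, with handle $(\sqrt{\sigma_1}\,c_1,\sqrt{\sigma_2}\,c_2)$.
\end{proof}

The first construction gives a bound in closed form.

\begin{corollary}\label{cor:closed}
For every Lov\'asz pair $(A,\lambda)$ of $G$,
$$\vartheta_\beta(G)\le\lambda\,\max_{x\in V}\big\|(A_{xy})_{y\in V}\big\|_{1/\beta}.$$
\end{corollary}
\begin{proof}
Let $\kappa$ denote the maximum. Given $t$, choose $w\ge0$ with $\|w\|_{1/(1-\beta)}=1$ and $\sum_xw_xt_x=\|t\|_{1/\beta}$. The operator $\sum_xw_xu_xu_x^T$ has the same nonzero eigenvalues as $A\operatorname{diag}(w)$. These are at most $\max_x\sum_y|A_{xy}|w_y$, which is at most $\kappa$ by H\"older's inequality. Using the weights $w/\kappa$ in Lemma~\ref{lem:reps} we get $\Psi(t)\ge\|t\|_{1/\beta}/\kappa$. Now multiply the handle by $\sqrt\kappa$.
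\end{proof}

\subsection{Regular Graphs}
Let $G$ be regular of degree $r\ge1$, with adjacency matrix $B$ and smallest eigenvalue $\mu\le-1$. Put
$$\lambda=\frac{m|\mu|}{r+|\mu|},\qquad q_0=\frac r{r+|\mu|},\qquad\rho_{\max}=\log\frac{r+|\mu|}{|\mu|}+q_0\log|\mu|.$$
Theorem 4 of~\cite{HS} states that for $\frac12\log\frac{r+|\mu|}{|\mu|}<\rho<\rho_{\max}$,
\begin{equation}\label{eq:old}
C_\rho(G)\le\log m-\rho-\tfrac12D(p\|q_0),\quad\text{where}\quad\rho=\log\frac{r+|\mu|}{|\mu|}+p\log|\mu|-\tfrac12D(p\|q_0)
\end{equation}
and $0<p<q_0$. We now remove both factors $\frac12$, together with the lower restriction on $\rho$.

\begin{theorem}\label{thm:regular}
Let $0\le\rho\le\rho_{\max}$, and let $q\in[0,q_0]$ be the unique solution of
\begin{equation}\label{eq:q}
\rho=\log\frac{r+|\mu|}{|\mu|}+q\log|\mu|-D(q\|q_0)=h(q)+q\log r.
\end{equation}
Then
$$C_\rho(G)\le\log m-\rho-D(q\|q_0)=\log\lambda-q\log|\mu|.$$
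Unless $G$ is a disjoint union of cliques, this is strictly smaller than the bound~\eqref{eq:old} wherever the latter applies.
\end{theorem}
\begin{proof}
The two expressions in~\eqref{eq:q} agree by expanding $D$. As $q$ runs over $[0,q_0]\subseteq[0,r/(r+1)]$, they increase strictly from $0$ to $\rho_{\max}$.

The matrix $A=I+B/|\mu|$ is positive semidefinite, and has eigenvalue $m/\lambda$ on the all-ones vector. So $(A,\lambda)$ is a Lov\'asz pair. If $q=0$ or $|\mu|=1$, the claimed bound is the case $\beta=0$ of Theorem~\ref{thm:main}. Otherwise there is a $\beta\in(0,1]$ with $r|\mu|^{-1/\beta}=q/(1-q)$, and then $\rho=-\log(1-q)+(q/\beta)\log|\mu|$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:closed},
$$C_\rho(G)\le\log\lambda+\beta\log\big(1+r|\mu|^{-1/\beta}\big)-\beta\rho=\log\lambda-q\log|\mu|.$$

The bound~\eqref{eq:old} equals $\log\lambda-p\log|\mu|$. Since $h(p)+p\log r=\rho-\frac12D(p\|q_0)<\rho$, we have $p<q$. Finally, a graph that is not a disjoint union of cliques contains an induced path on three vertices, so $|\mu|\ge\sqrt2$ by interlacing.
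\end{proof}

\subsection{Comparison with the Other Upper Bounds}
For a channel $W$ with confusion graph $G$, let $R_W(\rho)$ be the maximum of $I(U;Y)$ over all Markov chains $U-X-Y$ with $U$ finite, $P_{Y|X}=W$ and $H(X|U)\ge\rho$. This is the boundary of the vanishing-error capacity region, which is the upper bound used in~\cite[Theorem 1]{HS}. For a partition of $V$ into cliques of sizes $m_j$, the upper bound of~\cite[Theorem 2]{HS} is $\min_\beta(\log\sum_jm_j^\beta-\beta\rho)$.

\begin{proposition}
The right side of~\eqref{eq:main} is at most each of these two bounds.
\end{proposition}
\begin{proof}
For a partition into cliques $Z_j$, use the weights $\nu_j=m_j^\beta$ in Lemma~\ref{lem:reps}. Then $\Psi(t)\ge\sum_j\|t|_{Z_j}\|_{1/\beta}\ge\|t\|_{1/\beta}$, so $\vartheta_\beta(G)\le\sum_jm_j^\beta$.

The function $R_W$ satisfies~\eqref{eq:shape}. By~\eqref{eq:support}, it suffices to show that
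$$\log\vartheta_\beta(G)\le\ell\dfn\max\big(I(U;Y)+\beta H(X|U)\big).$$
The maximum is attained, by Carath\'eodory's theorem. Let $Q$ be the output distribution of a maximizer, and let $P$ be any input distribution. Adjoin to $U$ a new value, with probability $\varepsilon$ and conditional input distribution $P$. The output distribution becomes $Q_\varepsilon=(1-\varepsilon)Q+\varepsilon PW$, and the objective becomes
$$(1-\varepsilon)\big(\ell+D(Q\|Q_\varepsilon)\big)+\varepsilon\big(D(PW\|Q_\varepsilon)+\beta H(P)\big).$$
This is at most $\ell$. Letting $\varepsilon\to0$ gives $D(PW\|Q)+\beta H(P)\le\ell$.

Now give the clique $Z_y=\{x:W(y|x)>0\}$ the weight $2^\ell Q(y)$, for each possible output $y$. By homogeneity, it is enough to check admissibility for $t_x=P(x)^\beta$; when $\beta=0$, point masses $P$ suffice. Let $\tau(y)=\max_{x\in Z_y}t_x$, and let $(X,Y)$ have law $P(x)W(y|x)$. By Jensen's inequality and $\tau(Y)\ge t_X$,
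$$\log\sum_yQ(y)\tau(y)\ge\mathbb E\log\tau(Y)-D(PW\|Q)\ge-\beta H(P)-D(PW\|Q)\ge-\ell.$$
Hence $\Psi(t)\ge1=\|t\|_{1/\beta}$, while $\|c\|^2=2^\ell$.
\end{proof}

\section{Exact Values of the $\rho$-Capacity}\label{sec:exact}
\subsection{An Upper Bound Based on Brambles}
A \emph{bramble} of $G$ is a family of nonempty connected vertex sets, any two of which touch~\cite{ST}. Let $b_\beta(G)$ be the minimum of $\sum_\cB\nu(\cB)$ over all weights $\nu\ge0$ on the brambles of $G$ such that
\begin{equation}\label{eq:cover}
\sum_{\cB\ni S}\nu(\cB)\ge|S|^\beta\qquad\text{for every nonempty connected }S\subseteq V.
\end{equation}

\begin{theorem}\label{thm:bramble}
For all graphs $G$ and $H$ we have $a_\beta(H\boxtimes G)\le a_\beta(H)\,b_\beta(G)$. In particular, $\Theta_\beta(G)\le b_\beta(G)$.
\end{theorem}
\begin{proof}
Let $\nu$ satisfy~\eqref{eq:cover}. Say that a set $T\subseteq V$ \emph{captures} $\cB$ if it contains a member of $\cB$. A bramble contains at most one connected component of $T$, because different components do not touch. Summing~\eqref{eq:cover} over the components shows that the brambles captured by $T$ have total weight at least $|T|^\beta$.

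Let $\cF$ be an independent family of $H\boxtimes G$. For $S\in\cF$ and a vertex $x$ of $H$, put $S_x=\{v:(x,v)\in S\}$. Let $S(\cB)$ be the set of all $x$ such that $S_x$ captures $\cB$. By~\eqref{eq:sections} and Minkowski's inequality,
$$|S|^\beta\le\Big\|\sum_\cB\nu(\cB)\,\mathbf 1_{S(\cB)}\Big\|_{1/\beta}\le\sum_\cB\nu(\cB)\,|S(\cB)|^\beta.$$
Fix $\cB$. If $x\in S(\cB)$ and $x'\in S'(\cB)$ are equal or adjacent, then $S$ and $S'$ touch, because $S_x$ and $S'_{x'}$ do. So the nonempty sets $S(\cB)$, $S\in\cF$, form an independent family of $H$, and $\sum_{S\in\cF}|S(\cB)|^\beta\le a_\beta(H)$. Summing over $\cB$ proves the first claim. Iterating it gives $a_\beta(G^n)\le b_\beta(G)^n$.
\end{proof}

\subsection{Weakly Chordal and Cocomparability Graphs}
A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five. This class contains all chordal graphs, their complements, and all cographs. A \emph{cocomparability graph} is the incomparability graph of a partial order. Graphs in both classes are perfect; see~\cite{Ha} and~\cite[Chapter 9]{GLS}.

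Let $G^\circ$ be the graph whose vertices are the nonempty connected subsets of $V$, two of them being adjacent when they touch. The following closure property is due to Cameron and Hell~\cite{CH}. We include a proof in the Appendix.

\begin{lemma}\label{lem:closure}
If $G$ is weakly chordal, then so is $G^\circ$. If $G$ is a cocomparability graph, then so is $G^\circ$.
\end{lemma}

\begin{theorem}\label{thm:single}
Suppose that $G^\circ$ is perfect, as is the case when $G$ is weakly chordal or a cocomparability graph. Then for all $0\le\rho\le\log m$,
$$C_\rho(G)=\min_{0\le\beta\le1}\ \max_{\cF}\Big(\log\sum_{S\in\cF}|S|^\beta-\beta\rho\Big),$$
where $\cF$ ranges over the independent families of $G$ itself. Moreover, for every graph $H$,
$$C_\rho(G\boxtimes H)=\max_{\rho'+\rho''=\rho}\big(C_{\rho'}(G)+C_{\rho''}(H)\big).$$
\end{theorem}
\begin{proof}
Give the vertex $S$ of $G^\circ$ the weight $|S|^\beta$. Then $a_\beta(G)$ is the largest weight of an independent set of $G^\circ$. The brambles of $G$ are the cliques of $G^\circ$, so $b_\beta(G)$ is the least total weight of a fractional clique cover of this weighted graph. In a perfect graph these two quantities are equal for all nonnegative vertex weights~\cite[Chapter 9]{GLS}. By Theorem~\ref{thm:bramble}, $\Theta_\beta(G)=a_\beta(G)$, and Lemma~\ref{lem:conj} gives the first formula.

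Theorem~\ref{thm:bramble} and supermultiplicativity also give $a_\beta(H^n\boxtimes G^n)=a_\beta(H^n)\,a_\beta(G)^n$. Thus $\Theta_\beta(G\boxtimes H)=\Theta_\beta(G)\Theta_\beta(H)$. Both sides of the second formula satisfy~\eqref{eq:shape}, and we have just shown that they have the same conjugate. By~\eqref{eq:support} they are equal.
\end{proof}

The second formula says that the lower bound of~\cite[Theorem 5]{HS} is attained, which was shown there when one factor is complete.

\begin{example}\label{ex:small}{\rm
Every graph on at most five vertices other than $C_5$ is weakly chordal. Theorem~\ref{thm:single} therefore solves~\cite[Problem 1(i)]{HS}. For instance, the path on four vertices and the triangle with a pendant edge both have $\Theta_\beta=\max\{1+2^\beta,4^\beta\}$. The cycle $C_4$ and the graph $K_4$ minus an edge both have $\Theta_\beta=\max\{2,4^\beta\}$, that is, $C_\rho=1-\rho/2$.
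}\end{example}

\subsection{The Pentagon}
Label the pentagon cyclically by $\mathbb Z_5$. The independent families $\{\{0,1\},\{3\}\}$ and $\{\mathbb Z_5\}$, together with Shannon's five-word code in $C_5^2$, show that
\begin{equation}\label{eq:pentlower}
\Theta_\beta(C_5)\ge\max\big\{\sqrt5,\ 1+2^\beta,\ 5^\beta\big\}.
\end{equation}
The first two terms cross at $\beta_1=\log(\sqrt5-1)\approx0.3058$. The last two cross at the root $\beta_2\approx0.5639$ of $1+2^\beta=5^\beta$. Put $\beta_0=3/8$ and $\rho_i=2^{\beta_i}/(1+2^{\beta_i})$, so that
$$\rho_1\approx0.5528,\qquad\rho_0\approx0.5646,\qquad\rho_2\approx0.5965.$$
We will use the identity
\begin{equation}\label{eq:binary}
\log(1+2^\beta)-\beta\rho=h(\rho)+D\Big(\rho\,\Big\|\,\frac{2^\beta}{1+2^\beta}\Big)\qquad(0\le\rho\le1).
\end{equation}
Substituting~\eqref{eq:pentlower} in Lemma~\ref{lem:conj} gives $C_\rho(C_5)\ge\Lambda(\rho)$, where
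$$\Lambda(\rho)\dfn\begin{cases}
\frac12\log5-\beta_1\rho&\text{if }0\le\rho\le\rho_1,\\
h(\rho)&\text{if }\rho_1\le\rho\le\rho_2,\\
\beta_2(\log5-\rho)&\text{if }\rho_2\le\rho\le\log5.
\end{cases}$$
In the three cases the minimizing $\beta$ is $\beta_1$, $\log\frac\rho{1-\rho}$ and $\beta_2$, respectively.

For the upper bound we take a direct sum of two representations. One is Lov\'asz's umbrella, with $\|c\|^2=\sqrt5$. The other gives weight $\frac12$ to each edge, and has $\|c\|^2=\frac52$. The next lemma, proved in the Appendix, reduces the admissibility of this sum to three scalar inequalities. Write $g=(\sqrt5-1)/2$.

\begin{lemma}\label{lem:pent}
Let $0<\beta\le\beta_2$ and $0\le\theta\le1$ satisfy
\begin{align}
\big\|(1,\tfrac12)\big\|_{1/\beta}&\le1+\tfrac14\theta,\label{eq:c1}\\
\big\|(1,\tfrac1{2g})\big\|_{1/\beta}&\le(1-\theta)\tfrac{\sqrt5}2+\theta\big(1+\tfrac1{4g}\big),\label{eq:c2}\\
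2^\beta&\le2g(1-\theta)+\tfrac32\theta.\label{eq:c3}
\end{align}
Then $\vartheta_\beta(C_5)\le(1-\theta)\sqrt5+\frac52\theta$.
\end{lemma}

\begin{theorem}\label{thm:pent}
For $\frac38\le\beta\le1$ we have $\Theta_\beta(C_5)=\max\{1+2^\beta,5^\beta\}$. Consequently,
$$C_\rho(C_5)=\begin{cases}h(\rho)&\text{if }\rho_0\le\rho\le\rho_2,\\ \beta_2(\log5-\rho)&\text{if }\rho_2\le\rho\le\log5.\end{cases}$$
For $0\le\rho\le\rho_0$ we have $\Lambda(\rho)\le C_\rho(C_5)<\Lambda(\rho)+0.022$.
\end{theorem}
\begin{proof}
First let $\frac38\le\beta\le\beta_2$. Put $z=2^\beta$ and $\theta=(z-2g)/(\frac32-2g)\in[0,1]$. Then~\eqref{eq:c3} holds with equality, and $(1-\theta)\sqrt5+\frac52\theta=1+z$ because $\sqrt5=1+2g$. At $\beta=\frac38$ we have $\theta=0.23025\ldots$, and~\eqref{eq:c1} and~\eqref{eq:c2} read
$$1.05637\ldots\le1.05756\ldots,\qquad1.18381\ldots\le1.18399\ldots.$$
To extend these inequalities to larger $\beta$, we differentiate in $z$. The function $f_s=\|(1,s)\|_{1/\beta}$ satisfies
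$$\frac{df_s}{dz}=\frac{f_s}z\,h\Big(\frac1{1+s^{1/\beta}}\Big)\le\frac{f_s}z.$$
Since $\beta<0.6$, we have $f_{1/2}\le1+0.6\cdot2^{-5/3}<1.2$. Also $z>1.29$. So the left side of~\eqref{eq:c1} has derivative less than $0.94$, while its right side has slope $0.947\ldots$. Since $f_{1/(2g)}\le z$, the left side of~\eqref{eq:c2} has derivative at most $1$, while its right side has slope $1.085\ldots$. Thus Lemma~\ref{lem:pent} applies on the whole interval, and Theorem~\ref{thm:main} gives $\Theta_\beta(C_5)\le1+2^\beta$.

For $\beta\ge\beta_2$, every $S\subseteq\mathbb Z_5^n$ satisfies $|S|^\beta\le5^{n(\beta-\beta_2)}|S|^{\beta_2}$. Hence $\Theta_\beta(C_5)\le5^{\beta-\beta_2}\Theta_{\beta_2}(C_5)=5^\beta$. With~\eqref{eq:pentlower} this proves the first claim. For $\rho\ge\rho_0$ the minimizing $\beta$ for $\Lambda(\rho)$ is at least $\frac38$, so $C_\rho(C_5)=\Lambda(\rho)$.

For $\rho_1\le\rho\le\rho_0$, take $\beta=\frac38$ in~\eqref{eq:binary} to get $C_\rho(C_5)-\Lambda(\rho)\le D(\rho_1\|\rho_0)<0.001$. For $\rho\le\rho_1$, apply Lemma~\ref{lem:pent} with $\beta=\beta_1$ and $\theta=\frac18$. Condition~\eqref{eq:c3} holds since $2^{\beta_1}=2g$, and the other two conditions read $1.0306\ldots\le1.03125$ and $1.131\ldots\le1.153\ldots$. Therefore
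$$C_\rho(C_5)-\Lambda(\rho)\le\log\frac{\frac78\sqrt5+\frac5{16}}{\sqrt5}=0.0211\ldots.\qedhere$$
\end{proof}

\section{$\rho$-Capacity and Structural Properties}\label{sec:struct}
We first locate the free-lunch point for two classes of graphs, which partly answers~\cite[Problem 2]{HS}.

\begin{corollary}
\begin{enumerate}
\item Suppose that $C(G)=\log\lambda$ for a Lov\'asz pair $(A,\lambda)$ with $|A_{xy}|<1$ for all $x\ne y$. Then $\rho^*(G)=0$. In particular, $\rho^*(C_5)=0$.
\item Suppose that $G^\circ$ is perfect. Then $\rho^*(G)$ is the maximum of $\frac1{\alpha(G)}\sum_{S\in\cF}\log|S|$ over the independent families $\cF$ with $\alpha(G)$ members. It is positive if and only if, for some maximum independent set, some vertex outside the set has exactly one neighbor in it.
\end{enumerate}
\end{corollary}
\begin{proof}
1) Let $\gamma=\max_{x\ne y}|A_{xy}|$ and $\rho>0$. Theorem~\ref{thm:main} and Corollary~\ref{cor:closed} give
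$$C_\rho(G)\le\log\lambda+\beta\big(\log(1+m\gamma^{1/\beta})-\rho\big),$$
which is less than $\log\lambda$ for small $\beta>0$. For the pentagon take $A=I+gB$ and $\lambda=\sqrt5$.

2) By Theorem~\ref{thm:single}, $C_\rho(G)=C_0(G)$ exactly when $\log a_\beta(G)\ge\log a_0(G)+\beta\rho$ for all $\beta$. Since $\log a_\beta(G)$ is convex in $\beta$, this says that $\rho$ is at most its right derivative at $0$. That derivative is the stated maximum. It is positive exactly when some family with $\alpha(G)$ members has a member with at least two vertices. Shrinking that member to two vertices and all other members to one gives the last assertion.
\end{proof}

Problem 3 of~\cite{HS} asks whether two graphs $G,H$ with the same $\rho$-capacity function must be isomorphic in each of four situations: when $G$ is a disjoint union of cliques; when $G$ is a clique minus a clique; when $E(G)\subseteq E(H)$; and always. The pair $C_4$ and $K_4$ minus an edge, from Example~\ref{ex:small}, refutes the last three statements. The first statement is true.

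\begin{theorem}
Let $G$ have connected components of sizes $m_1,\dots,m_s$. Then $\Theta_\beta(G)=\sum_jm_j^\beta$ for all $\beta\le1$ sufficiently close to $1$. Hence the $\rho$-capacity function determines the sizes of the components. If $G$ is a disjoint union of cliques and $H$ has the same $\rho$-capacity function, then $H\cong G$.
\end{theorem}
\begin{proof}
The components form an independent family, which gives the lower bound. By Theorem~\ref{thm:bramble}, it remains to satisfy~\eqref{eq:cover} with total weight $k^\beta$ inside a component of size $k$. This is trivial for $k=1$.

For $k\ge2$, pick a uniformly random vertex of the component, and then a uniformly random edge at that vertex. The connected sets that meet this edge form a random bramble. Let $\nu$ be $k^\beta$ times its distribution. Then~\eqref{eq:cover} holds for the whole component. A nonempty proper subset $S$ has a neighbor outside $S$, so the random edge meets $S$ with probability strictly greater than $|S|/k$. This probability is at least $(|S|/k)^\beta$ once $\beta$ is close to $1$, as required.

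By Lemma~\ref{lem:conj}, the $\rho$-capacity function determines $\Theta_\beta$. The functions $\beta\mapsto k^\beta$, $k=1,2,\dots$, are linearly independent on every interval, so the sizes $m_j$ are determined. If $G$ is a disjoint union of $s$ cliques, then $H$ has $s$ components of the same sizes, and $\alpha(H)\le\Theta_0(H)=\Theta_0(G)=s$. So every component of $H$ is a clique.
\end{proof}

\section{Open Problems}\label{sec:open}
\begin{problem}
Does equality hold in~\eqref{eq:pentlower} for $0<\beta<\frac38$? Equivalently, is $C_\rho(C_5)=\Lambda(\rho)$ also for $0<\rho<\rho_0$?
\end{problem}

We expect that it does. The umbrella alone cannot satisfy the conclusion of Lemma~\ref{lem:proj} for any $\beta>0$, whatever the method of proof. Indeed, let $S\subseteq\mathbb Z_5^n$ consist of the $n$ standard unit vectors. The corresponding tensor products have Gram matrix $(1-g^2)I+g^2J$. Hence $\|\Pi_Sc^{\otimes n}\|^2=n/(1+(n-1)g^2)<g^{-2}$, while $|S|^\beta$ is unbounded. The second summand in our representation compensates for such sets, but it raises $\|c\|^2$ above $\sqrt5$.

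\begin{problem}
Characterize the graphs with $\rho^*(G)>0$ beyond the two classes treated in Section~\ref{sec:struct}.
\end{problem}

\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Let $G$ be the incomparability graph of a partial order. For connected sets, write $S<T$ if every element of $S$ is below every element of $T$. This is a partial order, and comparable sets do not touch. Conversely, suppose that $S$ and $T$ do not touch. Then each element of $S$ is comparable with each element of $T$. Two adjacent vertices are incomparable, so they cannot lie on opposite sides of a third vertex. By connectedness, $S<T$ or $T<S$. Thus $G^\circ$ is a cocomparability graph.

Now let $G$ be weakly chordal. Replace each vertex by a large clique of copies. This keeps the graph weakly chordal, since cycles of length at least five and their complements have no two vertices with equal closed neighborhoods. Choose disjoint copies of all the connected sets of $G$, delete the unused vertices, and contract each chosen set. The result is $G^\circ$. So it suffices to show that contracting an edge $xy$ of a weakly chordal graph $F$ to a vertex $v$ keeps it weakly chordal.

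An induced cycle of length $k\ge5$ through $v$ lifts to an induced cycle of length $k$ or $k+1$ in $F$, which is impossible. Since $C_5$ is self-complementary, it remains to exclude an induced cycle $v,p_1,\dots,p_{k-1}$ with $k\ge6$ in the complement of the contracted graph. In the complement of $F$, the vertices $p_1,\dots,p_{k-1}$ form an induced path. There $x$ and $y$ are non-adjacent, both are adjacent to the two ends of the path, and they have no common neighbor in its interior. Neither $x$ nor $y$ misses two consecutive vertices of the path, since that would create an induced cycle of length at least five. So we may assume that, among $p_2$ and $p_3$, the vertex $x$ is adjacent only to $p_2$ and $y$ only to $p_3$. Then $x,p_2,p_3,y,p_{k-1}$ is an induced five-cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pent}]
Write $\|\cdot\|=\|\cdot\|_{1/\beta}$ and $z=2^\beta$. We have $\beta<0.6$, $1<z<\frac32$ and $5^\beta\le1+z$. Since $2g<\frac54$, condition~\eqref{eq:c3} implies
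\begin{equation}\label{eq:theta}
\theta\ge4z-5.
\end{equation}
We also use $g^2=1-g$, $g^3=2g-1$ and $1/g=1+g$.

Let $\Psi_1$ come from the Lov\'asz pair $(I+gB,\sqrt5)$, and let $\Psi_2$ come from the five edges with weight $\frac12$ each. By Lemma~\ref{lem:reps}, it suffices to prove that
$$(1-\theta)\Psi_1(t)+\theta\Psi_2(t)\ge\|t\|$$
for every nonzero $t\ge0$. Let $s_1\ge\dots\ge s_5$ be the entries of $t$ in decreasing order.

\emph{Step 1: lower bounds on $\Psi_1$ and $\Psi_2$.}
Any $j$ vertices, $1\le j\le4$, meet at least $j+1$ edges. Applying this to the level sets of $t$ gives
\begin{equation}\label{eq:psi2}
\Psi_2(t)\ge\tfrac12\sum_{x\in\mathbb Z_5}\max\{t_x,t_{x+1}\}\ge s_1+\tfrac12(s_2+s_3+s_4).
\end{equation}

For adjacent $x,y$ and $w,w'\in[0,1]$, a $2\times2$ determinant shows that $wu_xu_x^T+w'u_yu_y^T\preceq I$ whenever $(1-w)(1-w')\ge g^2ww'$. This holds with equality for
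$$(w,w')=(1,0),\qquad\big(\tfrac1{2g},g^2\big),\qquad(g,g).$$
In addition, the vertex opposite the edge $xy$ may be given weight $1$, because its vector is orthogonal to $u_x$ and $u_y$. Let $\psi$ be the maximum of $ws_1+w's_2$ over these three pairs. We claim that
\begin{equation}\label{eq:psi1}
\Psi_1(t)\ge\max\{\psi+s_5,\ s_2+s_3\}.
\end{equation}
Two of the three vertices with the largest entries are non-adjacent, and giving them weight $1$ yields the second term. The first term is clear if the vertices carrying $s_1$ and $s_2$ are adjacent. Otherwise we may assume that $t_0=s_1$ and $t_2=s_2$. The weights $1,g,g$ on the vertices $0,2,3$ then give
$$\Psi_1(t)\ge s_1+gs_2+gs_5\ge s_1+(2g-1)s_2+s_5\ge\psi+s_5.$$
The last inequality holds because each of the three pairs has $w\le1$ and $w+w'\le2g$.

\emph{Step 2: the two largest entries.}
Let $N=\|(s_1,s_2)\|$. We claim that
\begin{equation}\label{eq:two}
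N\le(1-\theta)\psi+\theta\big(s_1+\tfrac12s_2\big).
\end{equation}
Scale so that $s_1=1$, and divide the range of $s_2$ at the points $0,\frac12,\frac1{2g},1$. On the three resulting intervals use the three pairs $(w,w')$, in the order listed. The values of $w+w's_2$ at the four points are $1,1,\frac{\sqrt5}2,2g$. Since $N$ is convex in $s_2$, it suffices to check these four points. The first is trivial, and the others are~\eqref{eq:c1},~\eqref{eq:c2} and~\eqref{eq:c3}.

Convexity and $z<\frac32$ also give $N\le s_1+\frac12s_2$. So~\eqref{eq:two} remains true with $\psi$ replaced by $\psi'=\min\{\psi,N\}$. By~\eqref{eq:psi1} we have $\Psi_1(t)\ge\psi'+\max\{s_5,2s_3-N\}$. Together with~\eqref{eq:psi2}, this yields
$$(1-\theta)\Psi_1(t)+\theta\Psi_2(t)\ge N+\tfrac\theta2(s_3+s_4)+(1-\theta)\max\{s_5,2s_3-N\}.$$

\emph{Step 3: the other three entries.}
Now scale so that $N=z$. Then $s_3\le s_2\le1$, and it remains to show that
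\begin{equation}\label{eq:three}
\big(2+s_3^{1/\beta}+s_4^{1/\beta}+s_5^{1/\beta}\big)^\beta\le z+\tfrac\theta2(s_3+s_4)+(1-\theta)\max\{s_5,2s_3-z\}
\end{equation}
on the tetrahedron $1\ge s_3\ge s_4\ge s_5\ge0$. The left side equals $\|(z,s_3,s_4,s_5)\|$, so it is convex. The right side is affine on each of the two polytopes into which the plane $s_5=2s_3-z$ cuts the tetrahedron. It is therefore enough to check their eight vertices $(s_3,s_4,s_5)$. Note that $2-z\le1/z$, so $(2-z)^{1/\beta}\le\frac12$.
\begin{itemize}
\item At $(0,0,0)$ both sides equal $z$.
\item At $(\frac z2,0,0)$ the inequality is~\eqref{eq:c1} multiplied by $z$.
\item At $(\frac z2,\frac z2,0)$ we need $\|(1,\frac12,\frac12)\|\le1+\frac\theta2$. By concavity of $u\mapsto(1+u)^\beta$, we have $\|(1,\frac12,\frac12)\|-1\le2(\|(1,\frac12)\|-1)$, and~\eqref{eq:c1} applies.
\item At $(1,0,0)$ the left side is $3^\beta$, which is at most $2z-1$ by concavity. The right side is $2-\theta(\frac32-z)\ge z+\frac12>2z-1$.
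\item At $(1,2-z,2-z)$ the left side is at most $4^\beta=z^2$, and the right side is $2+\frac\theta2(z-1)$. By~\eqref{eq:theta}, the right side exceeds the left by at least $(\frac32-z)(3-z)>0$.
\item At $(1,1,0)$ and $(1,1,2-z)$ the left side is at most $(\frac92)^\beta\le(1+\frac\beta8)z^2\le1.075z^2$, and the right side is $2+\theta(z-1)$. By~\eqref{eq:theta}, the right side exceeds the left by at least $2.925z^2-9z+7$. This is positive, since its discriminant is $81-81.9<0$.
\item At $(1,1,1)$ the inequality is $5^\beta\le1+z$.
\end{itemize}
This proves~\eqref{eq:three}, and with it the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Sh} C. E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol. 2, no. 3, pp. 8--19, 1956.
\bibitem{Lo} L. Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 1, pp. 1--7, 1979.
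\bibitem{HS} S. Hu and O. Shayevitz, ``The $\rho$-capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017, arXiv:1607.07263.
\bibitem{We} A. Weinstein, ``Simultaneous communication in noisy channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011, arXiv:1005.1369.
\bibitem{Bo} A. Bonami, ``\'Etude des coefficients de Fourier des fonctions de $L^p(G)$,'' \emph{Ann. Inst. Fourier}, vol. 20, no. 2, pp. 335--402, 1970.
\bibitem{Be} W. Beckner, ``Inequalities in Fourier analysis,'' \emph{Ann. of Math.}, vol. 102, pp. 159--182, 1975.
\bibitem{Da} M. Dalai, ``Lower bounds on the probability of error for classical and classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 12, 2013.
\bibitem{DW} R. Duan and A. Winter, ``No-signalling-assisted zero-error capacity of quantum channels and an information theoretic interpretation of the Lov\'asz number,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 2, 2016.
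\bibitem{MD} N. Mghirbi and S. Douglas, ``The Lov\'asz number is not alone: a continuum of R\'enyi points in the entanglement-assisted spectrum of graphs,'' arXiv:2610.20775, 2026.
\bibitem{Li} Y. Li, ``Entanglement-assisted Shannon capacity can be smaller than the Lov\'asz theta function,'' arXiv:2612.15316, 2026.
\bibitem{ST} P. D. Seymour and R. Thomas, ``Graph searching and a min-max theorem for tree-width,'' \emph{J. Combin. Theory Ser. B}, vol. 58, pp. 22--33, 1993.
\bibitem{CH} K. Cameron and P. Hell, ``Independent packings in structured graphs,'' \emph{Math. Program.}, vol. 105, pp. 201--213, 2006.
\bibitem{Ha} R. B. Hayward, ``Weakly triangulated graphs,'' \emph{J. Combin. Theory Ser. B}, vol. 39, pp. 200--208, 1985.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\end{thebibliography}
\end{document}
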